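\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,\mbox{GeV}}
\newcommand{\tev}{\,\mbox{TeV}}
\newcommand{\MM}{{\cal M}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\scc}{\sigma_{\rm CC}}
\newcommand{\snc}{\sigma_{\rm NC}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 2cm
\begin{center}
{\Large\bf Charged-current resonances from leptoquark mixing:\\[2mm]
a complete classification and sharp bounds}
\end{center}
\vskip 1cm
\begin{abstract}
Babu, Kolda and March-Russell concluded that just one pattern of scalar
leptoquark mixing gives a charged-current resonance in $e^+p$ scattering
without upsetting $\pi\to e\nu$. We treat arbitrary renormalizable
scalar sectors and find four such patterns. Two are protected by
chirality for any spectrum. The second of these is produced by
left-handed positrons and has exactly four minimal realizations. In the
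remaining two, $n$ nearly degenerate multiplets give any
charged-current fraction below one, with a pion amplitude of order $2n$
in the Yukawa couplings. We then derive sharp bounds on the ratio of
charged- to neutral-current rates, valid for any number of possibly
overlapping resonances. If electron number is conserved the ratio is at
most $1/(\xi+2\sqrt\xi)$, where $\xi$ is the ratio of up to down quark
densities, apart from an explicit remainder from electroweak breaking.
For heavy leptoquarks, unsuppressed signals of equal size in the two
channels therefore require violation of electron number.
\end{abstract}
\end{titlepage}

\section{Introduction}

The high-$Q^2$ events reported by H1 and ZEUS in 1997~\cite{hera}
raised the question of whether a scalar formed in $e^+p$ collisions can
show up in both the neutral-current (NC) and the charged-current (CC)
channel. The excess did not survive in the full data
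sets~\cite{herafinal}, and the LHC has since excluded scalar
leptoquarks decaying to an electron and a jet up to about
$1.8\tev$~\cite{atlas}. The question remains relevant to any future
lepton--hadron collider, but it now concerns masses far above the weak
scale.

An unmixed scalar leptoquark with chiral couplings cannot give both
signals from valence quarks~\cite{brw}. Three ways around this were
proposed. Altarelli, Giudice and Mangano~\cite{agm} considered charm
quarks in the final state. They also considered couplings induced by
vector-like fermions, and Hewett and Rizzo~\cite{hr} classified models
of that type. Babu, Kolda and March-Russell (BKM)~\cite{bkm} used
mixing among scalars alone. They found that mixing of the doublets
$(3,2,1/6)$ and $(3,2,7/6)$ can make the two signals comparable, and
argued that $\pi\to e\nu$ eliminates every other choice. In particular,
they concluded that the doublet coupled to right-handed electrons cannot
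acquire a neutrino decay mode.

The general Higgs-induced mixing of the standard leptoquark multiplets,
and the four-fermion operators it generates, were given by Hirsch,
Klapdor-Kleingrothaus and Kovalenko~\cite{hkk}. Later work has
developed its effects on electroweak observables~\cite{cms} and
neutrino masses~\cite{bdjt}, and has updated the limits on
first-generation couplings~\cite{firstgen}. We are not aware of a
revision of the BKM classification, or of a general bound on the CC
signal that mixing can produce.

In this paper we supply both, for any number of color-triplet scalars in
any electroweak representations. We show that there are four
transitions $e^+d\to\nu u$ and that pion decay excludes none of them.
Two are protected by chirality, and the other two by an approximate
degeneracy. We then bound $\scc/\snc$ in Eq.~(\ref{main}) and
Table~\ref{tab:K}. Every entry of that table is optimal, and each is
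reached by one of the four transitions.

We assume a renormalizable theory with Standard Model (SM) fermions,
conserved baryon number, and a single Higgs doublet with
$\langle H\rangle=(0,v)$, $v=174\gev$. The new scalars couple to
first-generation quarks, and we neglect the Cabibbo angle and
scattering off the sea. They may couple to any lepton flavor, and
``$\nu$'' in a final state includes antineutrinos. Rates are computed at
leading order for narrow resonances that decay to a lepton and a quark.

\section{Mixing of arbitrary scalar multiplets}

We begin by listing the possible transitions and finding those that are
safe from pion decay state by state. The subsections then deal with
overlapping states, the size of the signal, and other constraints.

A positron and a valence quark form a state of charge $2/3$ or $5/3$.
Only the former can decay to a neutrino and a quark. Collect all
color-triplet scalars of charge $2/3$ in a column $\phi$. In terms of
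left-handed Weyl fields, their most general couplings to the initial
state and to neutrinos are
\begin{equation}
{\cal L}=\phi^\dagger\left[a_1\,(e\,d^c)^\dagger+a_2\,e^c d
+b_1\,(\nu\,u^c)^\dagger+b_2\,\nu\,u\right]+{\rm h.c.}
\label{yuk}
\end{equation}
The $a_i$ and $b_i$ are column vectors, and the $b_i$ carry a neutrino
flavor index. Gauge invariance confines each vector to the multiplets
shown in Table~\ref{tab:coup}. Other multiplets enter only through the
mass-squared matrix $\MM$.

\begin{table}
\centering
\begin{tabular}{c|lcc|l}
Coupling & Multiplet & $I_3$ & Name in \cite{bkm} & Channel\\ \hline
$a_1$ & $\tilde R=(3,2,1/6)$ & $+1/2$ & $\Phi_{Ld}$ & right-handed $e^+$\\
$a_2$ & $R=(3,2,7/6)$ & $-1/2$ & $\Phi_{eQ}^*$ & left-handed $e^+$\\
$b_1$ & $R=(3,2,7/6)$ & $-1/2$ & $\Phi_{Lu}$ & antineutrino\\
$b_2$ & $T=(3,3,-1/3)$ & $+1$ & $\Phi_{LQ}^*$ & neutrino
\end{tabular}
\caption{The couplings of Eq.~(\ref{yuk}). The weak isospin $I_3$ is
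that of the charge-$2/3$ component. The three multiplets are also known
as $\tilde R_2$, $R_2$ and $S_3^*$.}
\label{tab:coup}
\end{table}

Two entrance and two exit couplings give four transitions. At low
energy each yields an operator whose coefficient has magnitude
$C=|a_i^\dagger\MM^{-1}b_j|$:
\begin{equation}
\begin{array}{rll@{\qquad}rll}
{\rm I}:&(a_1,b_1)&(e\,d^c)(\nu\,u^c)^\dagger, &
{\rm III}:&(a_2,b_1)&(e^cd)(\nu\,u^c),\\[1mm]
{\rm II}:&(a_2,b_2)&(e^cd)^\dagger(\nu\,u), &
{\rm IV}:&(a_1,b_2)&(e\,d^c)(\nu\,u).
\end{array}
\end{equation}
Transition I is the BKM scenario. A Fierz transformation turns it into
a product of vector currents. The same is true of II, since
\begin{equation}
(e^cd)^\dagger(\nu\,u)=\tfrac12\,(d^\dagger\bar\sigma^\mu u)
(e^{c\dagger}\bar\sigma_\mu\nu)
\end{equation}
up to a convention-dependent sign. The pion matrix element of the quark
current is proportional to $p_\pi^\mu$, which gives a factor $m_e$ when
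contracted with the lepton current. Thus II is helicity suppressed even
though it involves leptons of both chiralities. It is the chirality of
the quarks that matters, and this is why the exclusion argument of
Ref.~\cite{bkm} does not apply to II. Operators III and IV do contain
the pseudoscalar quark density.

If the neutrino is $\nu_\tau$ there is no interference with the SM, and
$R_\pi=\Gamma(\pi\to e\nu)/\Gamma(\pi\to\mu\nu)$ changes by
\begin{equation}
\frac{\delta R_\pi}{R_\pi}=\left(\frac{\chi Cv^2}{2}\right)^2,\qquad
\chi_{\rm I,II}=1,\qquad
\chi_{\rm III,IV}=\frac{m_\pi^2}{m_e(m_u+m_d)}\simeq10^4 ,
\end{equation}
with the quark masses taken at the leptoquark scale. The measurement is
accurate to $0.2\%$~\cite{pienu}. Allowing twice this gives
\begin{equation}
C_{\rm I,II}\lesssim4\tev^{-2},\qquad
C_{\rm III,IV}\lesssim4\times10^{-4}\tev^{-2}.
\label{pibound}
\end{equation}
For $\nu_e$, interference strengthens the limits on I and III, while II
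and IV contribute to neutrinoless double beta decay~\cite{hkk}.

Call a mass eigenstate {\sl protected} if its exchange generates neither
III nor IV. Its couplings then obey $a_2b_1=a_1b_2=0$ for every neutrino
flavor. Suppose it also gives a CC signal. If $a_1\ne0$, then $b_2=0$,
so $b_1\neq0$ for some flavor, and so $a_2=0$. If $a_1=0$, then
$a_2\ne0$, so $b_1=0$ and $b_2\neq0$. Hence {\sl a protected CC
resonance is purely of type I or purely of type II}.

To realize II, the mass matrix must connect $I_3=-1/2$ to $I_3=+1$. A
renormalizable mixing term contains at most two Higgs fields and changes
$I_3$ by at most one unit. A third multiplet $X$ is therefore necessary.
If there are only three, $X$ must mix directly with both $R$ and $T$, so
its charge-$2/3$ component has $I_3=0$ or $1/2$. Recall that the product
$HH$ is a pure isotriplet.
\begin{itemize}
\item If $I_3=0$, $X$ has hypercharge $2/3$. It mixes with $R$ through
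one Higgs field, which requires isospin $0$ or $1$. It mixes with $T$
through two, which allows isospin $0$, $1$ or $2$.
\item If $I_3=1/2$, $X$ has hypercharge $1/6$. It mixes with $R$
through two Higgs fields and with $T$ through one. Each requires
isospin $1/2$ or $3/2$.
\end{itemize}
None of the Clebsch--Gordan coefficients involved vanishes. {\sl The
minimal sectors of type II are therefore exactly $R+X+T$ with}
\begin{equation}
X=(3,1,2/3),\quad(3,3,2/3),\quad(3,2,1/6),\quad(3,4,1/6).
\label{four}
\end{equation}
The third choice is contained in the mass matrix of Ref.~\cite{hkk},
where operator II appears with $\nu_e$ as a source of double beta decay.
Its gauge-invariant form is the operator ${\cal O}_7$ of Ref.~\cite{bl}.

The simplest model uses the singlet $X$, which has no coupling to
leptons. Write $T$ as a symmetric tensor with $T_{11}=T^{2/3}$, let
$\tilde H=i\sigma_2H^*$, and take
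\begin{equation}
\begin{split}
{\cal L}\supset{}&y_e\,R^{\dagger i}Q_i\,e^c
+y_\nu\,T^{\dagger ij}Q_iL_{\tau j}\\
&-X^\dagger\left(A\,H^{\dagger i}R_i
+\kappa\,\tilde H^{\dagger i}\tilde H^{\dagger j}T_{ij}\right)+{\rm h.c.}
\end{split}
\label{model}
\end{equation}
This conserves $L_e-L_\tau$, under which all three scalars have charge
$-1$. That symmetry forbids neutrinoless double beta decay, and it keeps
$T$ from coupling to electrons. The unwanted coupling $b_1$ is odd under
$u^c\to-u^c$, so it can be generated only in proportion to the up quark
Yukawa coupling. In the basis $(R^{2/3},X,T^{2/3})$,
\begin{equation}
\MM=\begin{pmatrix}m_R^2&Av&0\\ Av&m_X^2&\kappa v^2\\
0&\kappa v^2&m_T^2\end{pmatrix}.
\label{mII}
\end{equation}
For $A\kappa\ne0$ every eigenvector $(c_R,c_X,c_T)$ has $c_Rc_T\ne0$,
since the eigenvalue equation would otherwise force all its components
to vanish. In particular the lightest state is protected, and when it is
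isolated
\begin{equation}
{\rm Br}(\nu u)=\frac{y_\nu^2c_T^2}{y_e^2c_R^2+y_\nu^2c_T^2}.
\end{equation}
This takes every value between 0 and 1 as $y_\nu/y_e$ varies, with no
condition on the spectrum. The signal is produced by left-handed
positrons. For these, both SM $W$ exchange and transition I are absent,
so a polarized beam would distinguish the two protected scenarios.

\subsection{Overlapping resonances}

Branching ratios are not adequate when mass differences are comparable
to widths, and the full matrix propagator is needed~\cite{cdd}. Consider
a group of charge-$2/3$ states with masses near $M$. To each
lepton--quark channel $f$, with Yukawa vector $y_f$, associate
$w_f=y_fM/\sqrt{8\pi}$. The $J=0$ scattering matrix is
\begin{equation}
S_{fi}=\delta_{fi}-i\,w_f^\dagger G\,w_i,\qquad
G=\left(\hat s-\MM+\tfrac i2\Gamma\right)^{-1},\qquad
\Gamma=\sum_fw_fw_f^\dagger .
\end{equation}
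The unpolarized cross section is
$(\pi/\hat s)\sum_i|S_{fi}-\delta_{fi}|^2$, where $i$ runs over the two
$e^+d$ channels. Let $\Gamma_e$ and $\Gamma_\nu$ be the parts of
$\Gamma$ from the $e^+d$ and the neutrino channels, and let $\gamma_e$
and $\gamma_\nu$ be their traces. Eigenstates of $\MM$ annihilated by
$\Gamma$ decouple and can be dropped. All eigenvalues of
${\cal H}=\MM-i\Gamma/2$ then lie in the open lower half plane, and
Plancherel's theorem gives
\begin{equation}
P\equiv\int\frac{d\hat s}{2\pi}\,G\,\Gamma_eG^\dagger
=\int_0^\infty dt\;e^{-i{\cal H}t}\,\Gamma_e\,e^{i{\cal H}^\dagger t}.
\end{equation}
Differentiating the last integrand shows that $P$ is the unique solution
of
\begin{equation}
i[\MM,P]+\tfrac12\{\Gamma,P\}=\Gamma_e .
\label{lyap}
\end{equation}
The rate into channel $f$, integrated over $\hat s$, is proportional to
$w_f^\dagger Pw_f$. The trace of Eq.~(\ref{lyap}) gives
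$\Tr\Gamma P=\gamma_e$, so the total $e^+p$ cross section of the group
has its usual value
\begin{equation}
\sigma=\frac{\pi}{4s}\left(|a_1|^2+|a_2|^2\right)d(M^2),
\label{total}
\end{equation}
however the states overlap. Here $d(m^2)$ denotes the down quark density
at $x=m^2/s$, and the vectors are projected onto the group. The same
holds for charge $5/3$ with the up quark density $u(m^2)$. The fraction
of Eq.~(\ref{total}) that appears as CC events is
\begin{equation}
B=j/\gamma_e,\qquad j=\Tr\Gamma_\nu P .
\end{equation}

We need two consequences of Eq.~(\ref{lyap}), both for
$\Gamma=\Gamma_e+\Gamma_\nu$. In that case $j=\Tr\Gamma_e(1-P)$ as well.
First, multiplying Eq.~(\ref{lyap}) by $P$ and taking the trace gives
$\Tr\Gamma P^2=\Tr\Gamma_eP$. With the Cauchy--Schwarz inequality,
\begin{equation}
j=\Tr\Gamma_e(1-P)^2+\Tr\Gamma_\nu P^2
\ge\frac{j^2}{\gamma_e}+\frac{j^2}{\gamma_\nu}.
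\end{equation}
This is the analogue of the rule for resistances in series. It implies
\begin{equation}
j\le\frac{\gamma_e\gamma_\nu}{\gamma_e+\gamma_\nu}
=\min_t\left[(1-t)^2\gamma_e+t^2\gamma_\nu\right].
\label{series}
\end{equation}

Second, take a chain of $n\ge2$ states with $\MM_{kk}=M^2$ and real
links $\MM_{k,k+1}=\mu$. Let the first state couple to $e^+d$ with
strength $y_e$, and the last to $\nu u$ with strength $y_\nu$.
Substitution shows that Eq.~(\ref{lyap}) is solved by a Hermitian
tridiagonal $P$ with $P_{k,k+1}=ij/2\mu$, provided
\begin{equation}
P_{11}=1-\frac j{\gamma_e},\quad P_{nn}=\frac j{\gamma_\nu},\quad
P_{kk}-P_{k+1,k+1}=\frac{(\Gamma_{kk}+\Gamma_{k+1,k+1})\,j}{4\mu^2}.
\end{equation}
Summing the last relation over $k$ fixes $j$:
\begin{equation}
\frac1B=1+\frac{\gamma_e}{\gamma_\nu}
+\frac{\gamma_e(\gamma_e+\gamma_\nu)}{4\mu^2},\qquad
\gamma_{e,\nu}=\frac{y_{e,\nu}^2M^2}{8\pi}.
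\label{chain}
\end{equation}
The result does not depend on $n$. The same property is familiar from
ballistic transport in spin chains~\cite{kp}.

\subsection{The unprotected transitions}

According to Eq.~(\ref{chain}), a large CC fraction needs mixing only of
the order of the widths. Pion decay instead compares the mixing with
$M^2$. Such a separation has been exploited for slepton flavor
violation~\cite{acfh} and for heavy neutrinos~\cite{dkk}. Here it opens
both remaining transitions.

For III, take $n$ degenerate copies of $R$, linked by the
gauge-invariant terms $\mu R_k^\dagger R_{k+1}$. Give the first the
coupling $a_2$ and the last the coupling $b_1$. For IV, take $n-1$ copies
of $\tilde R$ linked in the same way, and give the first the coupling
$a_1$. Join the last to a triplet $T$ of equal mass, which has the
coupling $b_2$, by a trilinear Higgs term with $Av=\mu$. In both cases
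the charge-$2/3$ states form the chain above, and
$C=y_ey_\nu\mu^{n-1}/\det\MM$.

Choose $\gamma_\nu=2\mu=r\gamma_e$ with any $r>0$. Then
\begin{equation}
B=\left(\frac r{1+r}\right)^2,\qquad
C=\sqrt r\;\frac{y_e^2}{M^2}
\left(\frac{r\,y_e^2}{16\pi}\right)^{n-1}
\left[1+O\!\left(\frac{n\mu^2}{M^4}\right)\right].
\label{collective}
\end{equation}
{\sl Any CC fraction below one is thus compatible with a pion amplitude
of order $y_e^{2n}$.} For $B=1/2$ we need $r=1+\sqrt2$. The parameters
considered by BKM, $M=200\gev$ and $y_e^2(1-B)=(0.04)^2$, then give
$C=1.9\times10^{-5}\tev^{-2}$ already for $n=2$. This is a factor of 20
below Eq.~(\ref{pibound}), whereas a single pole would give
$0.08\tev^{-2}$. For $M=2.5\tev$, $y_e=0.2$ and $n=3$ we find
$C=4\times10^{-8}\tev^{-2}$.

The suppression survives radiative corrections. If any one link of
chain IV is removed, total lepton number is restored, with opposite
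assignments on the two sides of the break. If a link of chain III is
removed, a common phase rotation of $e^c$ and the multiplets before the
break becomes a symmetry, up to the electron mass. The dangerous
low-energy amplitudes are therefore proportional to the product of all
$n-1$ links at every loop order. Links between non-neighbors need no
counterterms, because a product of two or more links has mass dimension
at least three. The price is that the diagonal entries of $\MM$ must be
tuned to agree to an accuracy of order $\mu$.

\subsection{The ratio of charged to neutral currents}

The fraction $B$ refers only to $e^+d$ scattering. However, $a_2$ and
$b_1$ belong to doublets whose other member has charge $5/3$. These
partners are produced on the more abundant up quarks and always decay to
charged leptons. At $200\gev$ one can suppose that electroweak breaking
puts them out of reach, as BKM did. At several TeV it moves their masses
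very little, and they limit the ratio of the two signals.

Let $\scc$ and $\snc$ be the unpolarized resonant cross sections for a
jet with a neutrino and with a charged lepton, summed over all states.
We allow any number of groups of overlapping resonances, and treat the
parton densities as constant across each group. From now on $\MM$ acts
on scalars of all charges, and $m_1^2$ is its lowest eigenvalue. Let
$\xi$ be any positive number such that $u(m^2)\ge\xi\,d(m^2)$ on the
spectrum. For $x\gtrsim0.3$ one may take $\xi=2$, and $u/d$ rises
further with $x$.

Let $U$ be the weak isospin rotation that takes the lower member of each
doublet to the upper one. We measure electroweak breaking by
\begin{equation}
\eta=\|U^\dagger\MM U-\MM\|_2,\qquad \|Z\|_2^2\equiv\Tr Z^\dagger Z,
\end{equation}
which vanishes for $v=0$. Let $\ell$ be the largest absolute slope of
$h(m^2)=\sqrt{d(m^2)}$ for $m^2\ge m_1^2$, and define
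\begin{equation}
\sigma_0=\frac{\pi}{4s}\left(|a_2|^2+|b_1|^2\right)\ell^2\eta^2 .
\end{equation}
Here and in the rest of this subsection $b_1$ refers to $\nu_e$. We now
show that {\sl every scalar sector obeys}
\begin{equation}
\boxed{\;\sqrt{K\scc}\le\sqrt{\snc}+\sqrt{\xi\,\sigma_0}\;}
\label{main}
\end{equation}
{\sl with $K$ given in Table~\ref{tab:K}, and that no entry of the table
can be increased.}

\begin{table}
\centering
\begin{tabular}{l|ll}
 & $L_e$ conserved & $L_e$ not imposed\\ \hline
Any $a_1$ & $\xi+2\sqrt\xi$\quad(I) & $0$\quad(IV)\\[1mm]
$a_1=0$ & $2\xi+2\sqrt{\xi(1+\xi)}$\quad(III) & $\xi$\quad(II)
\end{tabular}
\caption{The optimal constant $K$ in Eq.~(\ref{main}), with a transition
that reaches it. When $\sigma_0$ is negligible, $\scc/\snc\le1/K$.}
\label{tab:K}
\end{table}

We work in units of $\pi/4s$. Put $J=\scc$ and
\begin{equation}
E=|h(\MM)a_1|^2+|h(\MM)a_2|^2,\quad
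E_2=|h(\MM)a_2|^2,\quad N=|h(\MM)b_1|^2 .
\end{equation}
By Eq.~(\ref{total}), the charge-$2/3$ states contribute $E-J\ge0$ to
$\snc$. By gauge invariance, the charge-$5/3$ states couple to $e^+u$
through the vectors $Ua_2$ and $Ub_1$, up to signs. Hence, with
$\MM'=U^\dagger\MM U$,
\begin{equation}
\snc\ge E-J+\xi\,|h(\MM')a_2|^2+\xi\,|h(\MM')b_1|^2 .
\label{nc1}
\end{equation}
The matrices $\MM$ and $\MM'$ have the same spectrum. Between an
eigenvector $|k'\rangle$ of $\MM'$ and an eigenvector $|l\rangle$ of
$\MM$,
\begin{equation}
\left|\langle k'|h(\MM')-h(\MM)|l\rangle\right|
=|h(m_k^2)-h(m_l^2)|\,|\langle k'|l\rangle|
\le\ell\left|\langle k'|\MM'-\MM|l\rangle\right| .
\end{equation}
Squaring and summing gives $\|h(\MM')-h(\MM)\|_2\le\ell\eta$. The right
side of Eq.~(\ref{nc1}) is the squared length of the vector
$(\sqrt{E-J},\sqrt\xi\,h(\MM')a_2,\sqrt\xi\,h(\MM')b_1)$. Replacing
$\MM'$ by $\MM$ moves this vector by at most $\sqrt{\xi\sigma_0}$, so
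\begin{equation}
\sqrt{F}\le\sqrt{\snc}+\sqrt{\xi\sigma_0},\qquad
F\equiv E-J+\xi(E_2+N).
\end{equation}

It remains to show that $F\ge KJ$. If $a_1=0$, then $E_2=E\ge J$ and
$F\ge\xi J$. If $L_e$ is conserved, the charge-$2/3$ states that are
produced have $L_e=-1$. They decay only to $e^+d$ and, through $b_1$, to
$\bar\nu_eu$, so Eq.~(\ref{series}) applies to each group. Summing over
groups at fixed $t$ gives $J\le(1-t)^2E+t^2N$. Minimizing over $t$ gives
$J\le EN/(E+N)$, and therefore
\begin{equation}
N\ge J,\qquad (E-J)(N-J)\ge J^2 .
\end{equation}
The inequality between arithmetic and geometric means now yields
\begin{equation}
F\ge\xi J+(E-J)+\xi(N-J)\ge\left(\xi+2\sqrt\xi\right)J .
\end{equation}
If in addition $a_1=0$, it yields
\begin{equation}
F=2\xi J+(1+\xi)(E-J)+\xi(N-J)
\ge\left(2\xi+2\sqrt{\xi(1+\xi)}\right)J .
\end{equation}
This proves Eq.~(\ref{main}).

For optimality, use the shortest uniform chain of each type. For I this
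is the BKM model with equal diagonal masses. For II it is
Eq.~(\ref{mII}) with equal diagonal masses and $Av=\kappa v^2=\mu$. Take
the limit $\gamma_{e,\nu}\ll\mu\ll M^2$ at fixed $x$ and fixed
$r=y_\nu^2/y_e^2$. Then $\sigma_0/\scc\to0$, we may take $\xi\to u/d$ at
the common mass, and Eq.~(\ref{chain}) gives $B\to r/(1+r)$. Adding the
charge-$5/3$ contributions, we obtain
\begin{equation}
\frac{\snc}{\scc}\to\frac1r+\xi\times
\begin{cases}
1+r&\mbox{I, with }\nu_e,\\
1+1/r&\mbox{II},\\
2+r+1/r&\mbox{III, with }\nu_e,\\
0&\mbox{IV}.
\end{cases}
\end{equation}
The infima over $r$ are the four entries of Table~\ref{tab:K}. They occur
at $r=\xi^{-1/2}$ for I, at $r=\sqrt{1+1/\xi}$ for III, and as
$r\to\infty$ for II and IV. Transition I with $\nu_\tau$ in place of
$\nu_e$ also violates $L_e$ and reaches $K=0$, because its charge-$5/3$
state does not couple to positrons.

With electron number conserved, the ceiling $1/K$ is $0.21$ for $\xi=2$
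and $1/8$ for $\xi=4$. The protected scenario II reaches $1/2$ and
$1/4$. Moreover, for $K>1$ Eq.~(\ref{main}) shows that
\begin{equation}
\scc\ge\snc\quad\Longrightarrow\quad
\scc\le\frac{\xi\,\sigma_0}{(\sqrt K-1)^2}.
\label{small}
\end{equation}
For conserved $L_e$ and $\xi=2$ the right side is $1.4\,\sigma_0$.

To see how small this is, write $\ell=p\,h(m_1^2)/2m_1^2$. For a
decreasing convex $h$, $p$ is the magnitude of the logarithmic slope of
$d$ at $m_1^2$. Then $\sigma_0$ is an ordinary resonant cross section,
with squared coupling $|a_2|^2+|b_1|^2$, multiplied by
$(p\eta/2m_1^2)^2$. A BKM mixing term $\lambda v^2$ gives
$\eta=2\lambda v^2$. For the illustrative value $p=6$, the factor is
$8\times10^{-4}\lambda^2$ at $2.5\tev$. At $200\gev$ it is
$20\lambda^2$, which is why equal signals were possible at HERA. For
trilinear mixing $\eta$ is of order $Av$, and the factor is of order
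$p^2A^2v^2/m_1^4$.

Some remainder of this order is unavoidable. In the BKM model, put $R$
beyond the kinematic limit. The light state still has a neutrino coupling
proportional to $|b_1|\eta$. Choosing $a_1$ equally small gives
$\scc=\snc\propto|b_1|^2\eta^2$.

\subsection{Precision constraints}

We finally check that the new protected scenario has room at present
masses. In Eq.~(\ref{model}) take
\begin{equation}
m_R=m_X=m_T=M=2.5\tev,\quad A=v,\quad\kappa=1,\quad y_e=y_\nu=0.2 .
\end{equation}
Eq.~(\ref{chain}) gives $B=0.49$. All states lie within $9\gev$ of $M$,
so no cascade decay to a real $W$, $Z$ or Higgs boson is open.

The electroweak vacuum can be made absolutely stable at tree level. Let
$\Phi$ denote all the new scalars. Write their mass term as
$[M^2+\kappa(|H|^2-v^2)]\Phi^\dagger\Phi$, and add a positive term
$(\Phi^\dagger\Phi)^2$. In any Higgs background, the lowest eigenvalue of
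the mass matrix is
\begin{equation}
M^2+\kappa(|H|^2-v^2)-\sqrt{A^2|H|^2+\kappa^2|H|^4}
\ge M^2-\kappa v^2-\frac{A^2}{2\kappa}>0 .
\end{equation}
A nonzero $\Phi$ therefore always raises the potential.

The one-loop contribution to the $\rho$-parameter~\cite{ejv,bkm} can be
written in terms of the isospin generators $I_a$ and
$D=(q+\MM)^{-1}$ as
\begin{equation}
\Delta\rho=\frac{3}{16\pi^2v^2}\int_0^\infty dq\,q^2
\left(\|[I_1,D]\|_2^2-\|[I_3,D]\|_2^2\right).
\end{equation}
Since $[I_a,D]=-D[I_a,\MM]D$, each of the two integrals lies between
zero and $\|[I_a,\MM]\|_2^2/3m_1^2$. In our model $\|[I_a,\MM]\|_2^2$
equals $A^2v^2/2+\kappa^2v^4$ for $a=1$, and $A^2v^2/2+2\kappa^2v^4$ for
$a=3$. Thus
\begin{equation}
|\Delta\rho|\le\frac{A^2+4\kappa^2v^2}{32\pi^2m_1^2}
\simeq8\times10^{-5},
\end{equation}
which is below the present sensitivity.

Only $R$ couples to electrons. Its two components shift the weak charge
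of a nucleus of mass number ${\cal A}$ by
\begin{equation}
\Delta Q_W\simeq3{\cal A}\,\frac{y_e^2v^2}{M^2}.
\end{equation}
For cesium this is $0.08$, compared with an experimental error of about
$0.3$~\cite{wood}. The sign is opposite to that in scenario I.

The symmetry $L_e-L_\tau$ permits a Majorana mass $m_{e\tau}$. It
requires an electron mass insertion and first arises at two loops. We
have not computed it, but power counting gives
\begin{equation}
m_{e\tau}\sim\frac{3\,y_ey_\nu\,m_e}{(16\pi^2)^2}\,
\frac{\kappa Av}{M^2}\sim10^{-2}\,\mbox{eV}.
\end{equation}
In chain IV the corresponding one-loop estimate is
$3m_dCM^2/16\pi^2$. This is also of order $10^{-2}\,$eV for the $n=3$
example above, but it restricts $n=2$ to $y_e\lesssim0.1$. Neutrino
oscillations require $L_e-L_\tau$ to be broken. If the light neutrino
masses are the only source of this breaking, the amplitude for double
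beta decay remains proportional to them.

\section{Conclusions}

Scalar leptoquark mixing can produce a CC resonance in $e^+p$ scattering
through four transitions, and pion decay rules out none of them. Exactly
two are protected by chirality. One is the scenario of Babu, Kolda and
March-Russell. The other joins the doublet coupled to right-handed
electrons to the triplet, minimally through one of the four multiplets
in Eq.~(\ref{four}). It appears for the positron helicity at which the SM
charged current vanishes. The two unprotected transitions are allowed
for nearly degenerate spectra, where each additional multiplet
suppresses the pion amplitude by a further factor of order $y_e^2/16\pi$
and leaves the signal unchanged.

We have also determined how large the CC signal can be relative to the
NC one. If electron number is conserved, no choice of multiplets or
mixings takes the ratio above $1/(\xi+2\sqrt\xi)$, except through the
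electroweak remainder in Eq.~(\ref{main}). Within our assumptions, a
heavy scalar resonance with equal CC and NC rates exceeding the limit
in Eq.~(\ref{small}) would show that electron number is violated,
without any identification of the neutrino.

These results do not cover sea quarks, charm in the final state, new
fermions, or spectra dominated by cascade decays. We have not recast the
LHC searches for our examples, and the neutrino masses quoted are
order-of-magnitude estimates. As in earlier work, the alignment of the
couplings in quark flavor space is assumed rather than explained.

\begin{thebibliography}{99}

\bibitem{hera} H1 Collaboration, Z. Phys. {\bf C74} (1997) 191;
ZEUS Collaboration, Z. Phys. {\bf C74} (1997) 207.

\bibitem{herafinal} H1 Collaboration, Phys. Lett. {\bf B704} (2011) 388;
ZEUS Collaboration, Phys. Rev. {\bf D86} (2012) 012005.

\bibitem{atlas} ATLAS Collaboration, JHEP {\bf 10} (2020) 112. For a
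more recent search in this channel see arXiv:2612.17320.

\bibitem{brw} W.~Buchm\"uller, R.~R\"uckl and D.~Wyler, Phys. Lett.
{\bf B191} (1987) 442.

\bibitem{agm} G.~Altarelli, G.F.~Giudice and M.L.~Mangano,
hep-ph/9705287.

\bibitem{hr} J.L.~Hewett and T.G.~Rizzo, hep-ph/9708419.

\bibitem{bkm} K.S.~Babu, C.~Kolda and J.~March-Russell, hep-ph/9705414.

\bibitem{hkk} M.~Hirsch, H.V.~Klapdor-Kleingrothaus and S.G.~Kovalenko,
hep-ph/9602305; Phys. Rev. {\bf D54} (1996) R4207.

\bibitem{cms} A.~Crivellin, D.~M\"uller and F.~Saturnino, JHEP {\bf 11}
(2020) 094, arXiv:2006.10758.

\bibitem{bdjt} K.S.~Babu, P.S.B.~Dev, S.~Jana and A.~Thapa, JHEP
{\bf 03} (2021) 179, arXiv:2009.01771. There $R_2$ and $S_3$ are mixed by
the expectation value of an isospin-$3/2$ scalar.

\bibitem{firstgen} A.~Crivellin, D.~M\"uller and L.~Schnell,
arXiv:2101.07811; A.~Crivellin and L.~Schnell, arXiv:2104.06417.

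\bibitem{pienu} PIENU Collaboration, Phys. Rev. Lett. {\bf 115} (2015)
071801.

\bibitem{bl} K.S.~Babu and C.N.~Leung, Nucl. Phys. {\bf B619} (2001) 667.

\bibitem{cdd} G.~Cacciapaglia, A.~Deandrea and S.~De~Curtis, Phys. Lett.
{\bf B682} (2009) 43.

\bibitem{kp} D.~Karevski and T.~Platini, Phys. Rev. Lett. {\bf 102}
(2009) 207207.

\bibitem{acfh} N.~Arkani-Hamed, H.-C.~Cheng, J.L.~Feng and L.J.~Hall,
Phys. Rev. Lett. {\bf 77} (1996) 1937.

\bibitem{dkk} M.~Drewes, J.~Klari\'c and P.~Klose, JHEP {\bf 11} (2019)
032.

\bibitem{ejv} M.B.~Einhorn, D.R.T.~Jones and M.~Veltman, Nucl. Phys.
{\bf B191} (1981) 146.

\bibitem{wood} C.S.~Wood {\it et al.}, Science {\bf 275} (1997) 1759.

\end{thebibliography}

\end{document}
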